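\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PS}{\mathsf{PSPACE}}

\title{Regular separability of visibly one-counter languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is decidable whether the languages of two visibly one-counter automata are separated by a regular language, and we determine the complexity of this problem. We also determine when one of the two may be replaced by a visibly pushdown automaton. Decidability is obtained by a reduction to monadic second-order logic on words.
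\end{abstract}

\maketitle

\section{Introduction}

Two languages $K$ and $L$ are \emph{regular separable}, or simply \emph{separable}, if some regular language contains $K$ and is disjoint from $L$. A separator is a finite-state explanation of why $K$ and $L$ do not meet, and one would like to know for which models of computation its existence can be decided. The problem is undecidable for context-free languages \cite{SW,Hunt}. It is decidable for several models whose counters cannot be tested for zero, among them Parikh automata \cite{CCLP}, one-counter nets \cite{CL}, and vector addition systems \cite{KM}.

The negative result for context-free languages survives two severe restrictions. Kopczy\'nski \cite{Kop} proved it for \emph{visibly pushdown automata}, in which the input letter dictates whether the stack grows or shrinks, and Barcel\'o, Figueira, and Morvan \cite{BFM} recently showed that one phase of pushing followed by one phase of popping is enough. Czerwi\'nski and Lasota \cite{CL} proved it for automata with a single counter that can be tested for zero. Imposing both restrictions gives the \emph{visibly one-counter automata} studied in \cite{BLS}. None of these undecidability results covers them, and their zero tests place them outside the positive results above. The decidability of their separability problem is listed as open in \cite[\S 6]{BFM}, which refers back to \cite[Remark 32]{CL}. We solve this problem.

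There are two conventions for what happens when a decrementing letter arrives at counter value zero. Either the run fails, as in \cite{BLS}, or it may continue with the counter still at zero, as in the original definition of visibly pushdown automata \cite{AM}. We allow the second behavior, and call an automaton \emph{strict} if it does not use it.

\begin{theorem}[Proposition \ref{prop:bound}, Theorems \ref{thm:dec}, \ref{thm:nl}, \ref{thm:hard}]
Separability is decidable for visibly one-counter automata over a common pushdown alphabet. It is $\PS$-complete in general and $\NL$-complete when both automata are strict. If a separator exists, then one is accepted by a nondeterministic finite automaton of exponential size.
\end{theorem}

When only one of the two languages is required to be visibly one-counter, the choice of convention determines whether the problem is decidable at all.

\begin{theorem}[Theorems \ref{thm:vpa}, \ref{thm:undec}]
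Separability of a strict visibly one-counter automaton from a visibly pushdown automaton is $\PS$-complete. Without strictness it is undecidable, even for a fixed deterministic visibly one-counter automaton with one state.
\end{theorem}

We start from the regular approximants of \cite{CL}, which remember large counter values only modulo some $n$. Two one-counter languages are separable exactly when their approximants are disjoint for some $n$. This gives a search that finds a separator when there is one, but no rule for when to stop. The product of two approximants has two residues, and so lives on an $n\times n$ grid. For visibly one-counter automata, however, the difference of the residues can change only when one of them is zero. Reachability in the grid then splits into two nested one-dimensional problems, which can be expressed for all $n$ at once by a single sentence of monadic second-order logic about a word of length $n$.

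\section{Preliminaries}

We recall only what the proofs need. More on visibly pushdown automata can be found in \cite{AM}, and more on logic over words in \cite{Tho}.

\subsection{Counter and pushdown automata}

A \emph{pushdown alphabet} is a finite set $\Sigma$ with a map $\chi\colon\Sigma\to\{1,0,-1\}$, which we extend additively to words. Letters of value $1$, $0$, and $-1$ are \emph{calls}, \emph{internal letters}, and \emph{returns}. A word $w$ is \emph{well-matched} if $\chi(w)=0$ and $\chi(u)\ge0$ for every prefix $u$ of $w$.

\begin{definition}
A \emph{visibly one-counter automaton} (VCA) with \emph{threshold} $m\ge1$ has a finite set $Q$ of states, an initial state $q_0$, and sets $\delta_i\subset Q\times\Sigma\times Q$ and $F_i\subset Q$ for $0\le i\le m$. A run starts in the configuration $(q_0,0)$. On the letter $a$, it may move from $(q,x)$ to $(q',\max(0,x+\chi(a)))$ if $(q,a,q')\in\delta_{\min(x,m)}$. It accepts if it ends in some $(q,x)$ with $q\in F_{\min(x,m)}$. The automaton is \emph{strict} if $\delta_0$ has no transition on a return.
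\end{definition}

Threshold 1 corresponds to ordinary zero tests. All the sets $\delta_i$ and $F_i$ are listed in the input, and the threshold can be raised by repeating $\delta_m$ and $F_m$.

A \emph{visibly pushdown automaton} (VPA) is a nondeterministic pushdown automaton without empty moves that pushes one symbol on a call, pops one symbol on a return, and ignores the stack on an internal letter. It may also have transitions that read a return on the empty stack and leave the stack empty. It accepts by final state. A VCA can be converted to a VPA in polynomial time, by keeping $\min(x,m)$ in the state, saving this value at each call, and restoring it at the matching return.

\subsection{Approximants}\label{sec:approx}

The construction and results of this subsection are due to Czerwi\'nski and Lasota \cite[\S 3]{CL}, who give the proofs for one-counter nets and note that they extend to zero tests. We include a proof for our model.

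Let $\cA$ be a VCA with threshold $m$, and let $n\ge m+3$. An \emph{$n$-run} is defined like a run, except that it may also \emph{jump} from $(q,x)$ to $(q,x')$ without reading a letter, provided $x,x'\ge n$ and $x\equiv x'\pmod n$. Let $L_n(\cA)$ be the set of words with an accepting $n$-run. Then
\begin{equation}\label{eq:mono}
L(\cA)\subset L_{n'}(\cA)\subset L_n(\cA)\qquad\text{whenever } n\mid n'.
\end{equation}

The language $L_n(\cA)$ is accepted by a finite automaton $\cA_n$ with states $(q,\beta,r)\in Q\times\{0,1\}\times\Z_n$, where we identify $\Z_n$ with $\{0,\dots,n-1\}$. If $\beta=0$, this state stands for the counter value $r$, and it uses $\delta_{\min(r,m)}$ and $F_{\min(r,m)}$. If $\beta=1$, it stands for all values $x\ge n$ with residue $r$, and it uses $\delta_m$ and $F_m$. The initial state is $(q_0,0,0)$. A transition on $a$ adds $\chi(a)$ to $r$ and preserves $\beta$, with three exceptions.
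\begin{enumerate}
\item A call at $r=n-1$ sets $\beta=1$.
\item A return at $(\beta,r)=(1,0)$ may set $\beta$ to either value.
\item A return at $(\beta,r)=(0,0)$ changes neither $\beta$ nor $r$. We call this a \emph{stall}. There are no stalls if $\cA$ is strict.
\end{enumerate}

The residues $m,\dots,n-2$ will be called \emph{generic}. We say that they all have the same \emph{type}, while each of the remaining residues $-1,0,\dots,m-1$ has a type of its own. If we record the change in $r$ rather than its new value, then the transitions leaving $(q,\beta,r)$ depend only on $q$, $\beta$, and the type of $r$. So does acceptance. In particular, neither depends on $n$.

\begin{lemma}\label{lem:approx}
If a regular language $R$ is disjoint from $L(\cA)$, then it is disjoint from $L_n(\cA)$ for some $n$.
\end{lemma}
\begin{proof}
After taking the product of $\cA$ with a finite automaton for $R$, it suffices to show that a VCA with $k$ states has an accepting run whenever it has an accepting $n$-run for $n=(k+m+3)!$.

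Consider a maximal segment of the $n$-run on which the counter is at least $m$, and suppose its jumps change the counter by $j_1,\dots,j_t$, with $t\ge1$. Before the first jump the counter climbs from $m$ to at least $n$. Two of the first visits to $m,\dots,m+k$ have the same state, and these enclose a loop raising the counter by some $c$ with $1\le c\le k$. Unless the run ends within the segment, the counter falls from at least $n$ to $m$ after the last jump. There we similarly find a loop lowering it by some $c'$ with $1\le c'\le k$.

Let $J=\sum_i|j_i|$. Delete the jumps, insert $J/c$ extra copies of the first loop, and insert $(J-\sum_i j_i)/c'$ extra copies of the second loop, unless the run ends within the segment. These numbers are non-negative integers. Every transition is now taken at a counter value at least as large as before, so it is still allowed by $\delta_m$. If the run continues after the segment, then the segment ends in its original configuration. Otherwise it ends in its original state with counter at least $m$, and so still accepts. Treating each segment in this way removes all jumps.
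\end{proof}

\begin{corollary}\label{cor:approx}
Let $\cA$ be a VCA and $L$ any language. Then $L(\cA)$ and $L$ are separable if and only if $L_n(\cA)\cap L=\emptyset$ for some $n$. If $L=L(\cB)$ for a VCA $\cB$, this holds if and only if $L_n(\cA)\cap L_n(\cB)=\emptyset$ for some $n$.
\end{corollary}
\begin{proof}
Either condition makes $L_n(\cA)$ a separator. Conversely, Lemma \ref{lem:approx} applied to the complement of a separator gives $n$ with $L_n(\cA)\cap L=\emptyset$. If $L=L(\cB)$, a second application gives $n'$ with $L_n(\cA)\cap L_{n'}(\cB)=\emptyset$, and by \eqref{eq:mono} we may use $nn'$ on both sides.
\end{proof}

By \eqref{eq:mono}, each of these conditions holds for some $n$ exactly when it holds for $n=N!$ for all large $N$.

\subsection{Monadic second-order logic}\label{sec:mso}

We view the word of length $n$ over a one-letter alphabet as the linear order on $\{0,\dots,n-1\}$. Formulas of monadic second-order logic (MSO) may quantify over positions and over sets of positions. We will use the following case of the B\"uchi--Elgot--Trakhtenbrot theorem.

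\begin{theorem}[see \cite{Tho}]\label{thm:buchi}
From an MSO sentence $\theta$ one can compute a finite automaton accepting exactly the words satisfying $\theta$.
\end{theorem}

For each fixed integer $c$, the conditions $x\equiv c$ and $x\equiv y+c\pmod n$ are expressed by formulas that do not depend on $n$. Suppose $T$ is a finite set and a directed graph on $T\times\Z_n$ is given by MSO formulas $\varphi_{s,t}(x,y)$, possibly with parameters, stating that there is an edge from $(s,x)$ to $(t,y)$. Then reachability in this graph is also MSO-definable: one states that every family of sets $(X_t)_{t\in T}$ that contains the first vertex and is closed under edges contains the second vertex.

\subsection{Strips}

For explicit bounds, we will use the crossing behaviors familiar from two-way automata \cite{She}. A \emph{strip} over a finite set $T$ is a directed graph on $T\times\{0,\dots,\ell\}$, with $\ell\ge1$, whose edges stay within a layer $T\times\{i\}$ or join consecutive layers. The vertices of the first and last layers are its left and right \emph{ports}. We multiply strips by identifying the right ports of one with the left ports of the next. We write $G\sim H$ if $G$ and $H$ have the same reachability relation on their ports.

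If a strip meets the rest of a graph only at its ports, then replacing it by an equivalent strip does not affect reachability between the ports and the vertices outside it. In particular, $\sim$ is a congruence.

\begin{lemma}\label{lem:strip}
For every strip $G$ over $T$, there is $1\le e\le2^{4|T|^2}$ such that $G^{\ell+e}\sim G^\ell$ for all $\ell\ge e$.
\end{lemma}
\begin{proof}
The equivalence classes form a semigroup with at most $2^{4|T|^2}$ elements, so the class of $G^e$ is idempotent for some $e$ in the given range.
\end{proof}

\subsection{Notation}

From now on, $\cA$ is a VCA with threshold $m$ and state set $Q$, and $\cB$ is a VCA or VPA over the same pushdown alphabet with state set $P$. When $\cB$ is a VCA, we assume its threshold is also $m$. The modulus $n$ is always at least $m+3$.

\section{Deciding separability}\label{sec:dec}

In this section $\cB$ is a VCA. We first prove decidability, and then follow the same decomposition with strips in place of formulas to bound the modulus. The decomposition resembles the classical proof that a pebble adds no power to a two-way finite automaton \cite{BH}, with the difference of the two residues in the role of the pebble.

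\subsection{The product graph}

Let $S=(Q\times\{0,1\}\times P\times\{0,1\})\cup\{\top\}$. We define a graph $\Gamma_n$ on $S\times\Z_n\times\Z_n$. It contains the transition graph of $\cA_n\times\cB_n$, where in $(s,r_1,r_2)$ the residue $r_1$ belongs to $\cA_n$ and $r_2$ to $\cB_n$. To collect the accepting states, we add an edge from each accepting $(s,r_1,r_2)$ to $(\top,r_1,r_2)$, as well as all edges
\[(\top,r_1,r_2)\to(\top,r_1-1,r_2-1)\quad\text{and}\quad(\top,0,r_2)\to(\top,0,r_2-1).\]
The \emph{source} is the initial state of $\cA_n\times\cB_n$, and the \emph{target} is $(\top,0,0)$. Thus $L_n(\cA)\cap L_n(\cB)\ne\emptyset$ if and only if the target is reachable from the source. Section \ref{sec:approx} gives the following two properties.

\begin{enumerate}
\item[(P1)] The edges leaving $(s,r_1,r_2)$, recorded by the new element of $S$ and the change in $(r_1,r_2)$, depend only on $s$ and the types of $r_1$ and $r_2$.
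\item[(P2)] Every edge is either \emph{parallel}, adding the same element of $\{0,\pm1\}$ to both residues, or \emph{skew}, keeping one residue at $0$ and subtracting $1$ from the other.
\end{enumerate}

Property (P2) is where we use that the two automata share a pushdown alphabet: their residues move together unless exactly one of them stalls.

The \emph{offset} of $(s,r_1,r_2)$ is $d=r_1-r_2\in\Z_n$. It is preserved by parallel edges. A vertex is an \emph{anchor} if one of its residues is $0$. We name the anchors of offset $d$ by
\[[s,1,d]=(s,0,-d)\qquad\text{and}\qquad[s,2,d]=(s,d,0),\]
so that an anchor of offset $0$ has two names.

Let $\Delta_n$ be the graph on the set $S\times\{1,2\}\times\Z_n$ of names that has an edge wherever $\Gamma_n$ has either a skew edge or a possibly empty path of parallel edges. The source, the target, and both ends of every skew edge are anchors. Hence the target is reachable from the source in $\Gamma_n$ if and only if it is in $\Delta_n$. Each edge of $\Delta_n$ changes $d$ by $0$ or $\pm1$.

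\subsection{An MSO definition of disjointness}

\begin{proposition}\label{prop:mso}
There is an MSO sentence $\mathrm{Disj}_{\cA,\cB}$, computable from $\cA$ and $\cB$, that holds in the word of length $n$ if and only if $L_n(\cA)\cap L_n(\cB)=\emptyset$.
\end{proposition}
\begin{proof}
Treat the position $d$ as a parameter, and represent the vertex $(s,x,x-d)$ by the pair $(s,x)$. The types of its residues are determined by which of the conditions $x\equiv c$ and $x\equiv d+c$ hold, for $-1\le c<m$. By (P1), the parallel edges of offset $d$ are therefore definable, and by Section \ref{sec:mso} so is reachability along them. The anchors of offset $d$ are the pairs with $x=0$ or $x=d$. So each edge of $\Delta_n$ arising from a parallel path is defined by a formula whose only free variable is $d$.

The skew edges leaving $[s,i,d]$ are determined by $s$, $i$, and the types of $d$ and $-d$, and so they are also definable. Thus $\Delta_n$ is an MSO-definable graph on $(S\times\{1,2\})\times\Z_n$. Applying Section \ref{sec:mso} a second time, we let $\mathrm{Disj}_{\cA,\cB}$ state that the target is not reachable from the source in $\Delta_n$.
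\end{proof}

\begin{theorem}\label{thm:dec}
It is decidable whether the languages of two VCAs are separable, and if so a separator can be computed.
\end{theorem}
\begin{proof}
Convert $\mathrm{Disj}_{\cA,\cB}$ to a finite automaton by Theorem \ref{thm:buchi}, and check whether it accepts a word of some length $n\ge m+3$. If it does, then $L_n(\cA)$ is a separator. If not, there is no separator by Corollary \ref{cor:approx}.
\end{proof}

\subsection{Bounding the size of a separator}

Let $G$ be the two-layer strip over $S$ whose edges, within and between layers, are those that (P1) prescribes when both residues are generic.

\begin{proposition}\label{prop:bound}
If $L(\cA)$ and $L(\cB)$ are separable, then $L_n(\cA)\cap L_n(\cB)=\emptyset$ for some $n\le5(m+2)2^{20|S|^2}$. Consequently, separability of VCAs is in $\PS$.
\end{proposition}
\begin{proof}
Take the exponent given by Lemma \ref{lem:strip} for $G$ and multiply it by $m+2$. The resulting $e\ge m+2$ still satisfies $G^{\ell+e}\sim G^\ell$ for $\ell\ge e$. For $d\ge0$ and $d'\ge1$, let $D(d,d')$ be the list of edges leaving layer $d$ of $\Delta_{d+d'}$, recorded by their change in offset. We claim that
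\begin{equation}\label{eq:period}
\begin{aligned}
D(d+e,d')&=D(d,d')&&\text{if }d\ge2e,\\
D(d,d'+e)&=D(d,d')&&\text{if }d'\ge2e.
\end{aligned}
\end{equation}

Let $n=d+d'$, and arrange the vertices of $\Gamma_n$ of offset $d$ in a cycle of $n$ layers according to $r_1$. Suppose $d\ge2e$. Both residues are generic in the layers $m\le r_1\le d-2$, so these layers form a copy of $G^{d-m-2}$ containing no anchor. Across the remaining layers, $r_1$ runs from $-d'-1$ to $m-1$ and $r_2$ runs from $-1$ to $d'+m-1$. The types of these residues do not change when $d$ and $n$ are both increased by $e$. This increase therefore preserves the skew edges leaving the anchors, and its only effect on the parallel edges is to replace $G^{d-m-2}$ by the equivalent strip $G^{d-m-2+e}$. This proves the first equation. The second follows in the same way from the layers $d+m\le r_1\le n-2$, which form a copy of $G^{d'-m-2}$.

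Now let $n=ke$ with $k\ge5$. By \eqref{eq:period}, the list $D(d,n-d)$ depends only on $d$ when $d<2e$, only on $d\bmod e$ when $2e\le d\le n-2e$, and only on $n-d$ when $d>n-2e$. So the layers $2e,\dots,n-2e$ of $\Delta_n$ form a power $H^{k-4}$ of a fixed strip $H$ over $S\times\{1,2\}$. The rest of $\Delta_n$, which contains the source and target, does not depend on $k$.

Let $f\le2^{16|S|^2}$ be given by Lemma \ref{lem:strip} for $H$, and let $n_0=5ef$. The strips $H^{k-4}$ are equivalent for all positive multiples $k$ of $5f$. Hence $L_n(\cA)\cap L_n(\cB)$ is empty for all multiples $n$ of $n_0$ or for none. If the languages are separable, it is empty for some such multiple by Corollary \ref{cor:approx} and \eqref{eq:mono}, and thus for $n_0$ itself.

Finally, for $n$ up to the stated bound, the vertices of $\Gamma_n$ have names of polynomial length and its edges can be recognized in polynomial time. By Savitch's theorem, we can test reachability in each of these graphs in turn in polynomial space.
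\end{proof}

\section{Determining the complexity}

\subsection{Two strict automata}

Without stalls the offset never changes, and a single strip remains to be understood. We do this by combining the hill-cutting argument for one-counter automata \cite{VP} with the cycle structure of unary automata, as in \cite{Chr}.

\begin{lemma}\label{lem:limit}
The reachability relation on the ports of $G^{N!-m-2}$ is the same for all large $N$. Membership in this relation can be decided in $\NL$, given $G$ and $m$ in unary.
\end{lemma}
\begin{proof}
By symmetry, we need only consider walks starting at a left port. Let $K=|S|^2$. We first show that a shortest walk between two vertices of $G^\ell$ cannot visit layers $h$, $h+K$, and $h$ in this order. Suppose it does, and fix the time of the middle visit. For each $i$ with $h\le i\le h+K$, take the last visit to layer $i$ up to that time and the first visit from that time on. Two layers $i<i'$ give the same pair of elements of $S$. The part of the walk between the two visits to $i'$ stays in layers at least $i'$. We may thus shift it down by $i'-i$ and use it in place of the part between the two visits to $i$, which shortens the walk.

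It follows that for $\ell\ge K$, reachability between left ports is the same in $G^\ell$ as in $G^K$, where it can be checked in $\NL$.

It also follows that a shortest walk from a left port $s$ to a right port $t$ always stays fewer than $K$ layers below the highest layer $h$ it has reached so far. Such walks are simulated by a finite automaton with empty moves over a one-letter alphabet. Its state stores the current element of $S$, the distance below $h$, and $\min(h,K)$, the last being used to keep the walk in non-negative layers. It reads a letter whenever $h$ increases, and it accepts at $t$ with distance $0$. This automaton is computable in logarithmic space, and it accepts the word of length $\ell\ge1$ exactly when $t$ is reachable from $s$ in $G^\ell$.

Let $k$ be its number of states, and consider the following condition: for some $1\le j\le k$, some accepting run reads a number of letters congruent to $-m-2$ modulo $j$ and visits a state lying on a closed walk that reads exactly $j$ letters. If the condition holds, then repeating the closed walk shows that the length $N!-m-2$ is accepted for all large $N$. Conversely, suppose that $N\ge k$ and that the length $N!-m-2\ge k$ is accepted. Then the run repeats a state within its first $k$ letters, and the condition holds because $j\mid N!$. The condition can be checked in $\NL$ by guessing $j$, the state, and the two walks.
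\end{proof}

\begin{theorem}\label{thm:nl}
Separability of two strict VCAs is $\NL$-complete.
\end{theorem}
\begin{proof}
Since there are no stalls, if the target is reachable in $\Gamma_n$ then it is reachable along parallel edges of offset $0$. This part of $\Gamma_n$ consists of a copy of $G^{n-m-2}$ and $m+1$ further layers that do not depend on $n$. Replace the copy by its ports, joined according to the relation in Lemma \ref{lem:limit}. The resulting graph has polynomially many vertices, and its edges can be verified in $\NL$. Its target is reachable if and only if $L_{N!}(\cA)\cap L_{N!}(\cB)\ne\emptyset$ for all large $N$, that is, if and only if the languages are not separable. The upper bound follows as $\NL$ is closed under complement.

For the lower bound, the language of a finite automaton over internal letters is separable from $\Sigma^*$ if and only if it is empty.
\end{proof}

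\subsection{A lower bound}\label{sec:hard}

With stalls, the offset becomes a second counter whose residues modulo small primes can be queried. G\"oller and Lohrey showed that such queries suffice to capture polynomial space. Let $p_i$ be the $i^{th}$ prime. Given a Boolean formula $F$ in variables $X_{i,j}$ with $0\le j<p_i$, let $F(t)\in\{0,1\}$ be its value when $X_{i,j}$ is interpreted as $t\equiv j\pmod{p_i}$.

\begin{theorem}[\cite{GL}]\label{thm:gl}
For every $L\in\PS$, there is a finite automaton $\cD$ over $\{0,1\}$ with the following property. From an input $x$, one can compute in logarithmic space a number $k$ in unary and a formula $F$ in the variables $X_{i,j}$ with $i\le k$, such that $x\in L$ if and only if $\cD$ accepts the word $F(0)F(1)\cdots F(2^k-1)$.
\end{theorem}

Let $a$ be a call, $b$ a return, and $z$ and $\#$ internal letters. Let $\cZ$ be the strict VCA with one state and threshold 1 that can read $a$ and $\#$ at any time, $b$ when its counter is positive, and $z$ when its counter is zero. All its configurations are accepting. Write $\sigma(w)$ for the number of $a$'s in $w$ minus the number of $b$'s. In an $n$-run, the counter after reading $w$ is congruent to $\sigma(w)$ modulo $n$, and so
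\begin{equation}\label{eq:z}
\text{if $wz$ is a prefix of a word in $L_n(\cZ)$, then $n\mid\sigma(w)$.}
\end{equation}

\begin{theorem}\label{thm:hard}
It is $\PS$-hard to decide, given a deterministic VCA $\cB$, whether $L(\cZ)$ and $L(\cB)$ are separable.
\end{theorem}
\begin{proof}
Let $L$ be $\PS$-complete, and take $\cD$, $k$, and $F$ from Theorem \ref{thm:gl} for an input $x$. Since $\cD$ is fixed, we may assume it is deterministic.

The automaton $\cB$ reads a sequence of ticks and queries, each beginning and ending with its counter at zero. A \emph{tick} is the single letter $b$. A \emph{query} is a well-matched word in $a^*b^*za^*b^*\#$. To check this, $\cB$ refuses returns at zero inside the query and reads $\#$ only at zero. The \emph{answer} to a query is the value of $\chi$ on its part before $z$, and $\cB$ can compute it in its state modulo any one of $p_1,\dots,p_{k+1}$.

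Let $t$ be the number of ticks read so far. The automaton $\cB$ behaves as if every answer were equal to $t$, and repeats the following steps.
\begin{enumerate}
\item It uses $k+1$ queries to check whether $t\equiv2^k$ modulo each of $p_1,\dots,p_{k+1}$. If so, it stops, and accepts if $\cD$ is in an accepting state. Since $p_1\cdots p_{k+1}>2^k$, the least such $t$ is $2^k$.
\item Otherwise, it evaluates $F(t)$ from left to right, with one query for each variable it meets, skipping subformulas that can no longer affect the value. For this it only needs to remember its position in $F$.
\item It feeds $F(t)$ to $\cD$ and reads a tick.
\end{enumerate}
This describes a deterministic VCA computable in polynomial time.

Suppose $x\notin L$, and let $n$ be a multiple of $p_1\cdots p_{k+1}$. At the start of a query we have $\sigma=-t$. So in a word of $L_n(\cZ)$, every answer is congruent to $t$ modulo $n$, by \eqref{eq:z}. Thus $\cB$ simulates $\cD$ on $F(0)\cdots F(2^k-1)$ and does not accept, and $L_n(\cZ)$ is a separator.

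Suppose $x\in L$, and let $n$ be arbitrary. Then $\cB$ accepts the word in which each query made after $t$ ticks is
\[a^{t+n}\,b^n\,z\,a^n\,b^{t+n}\,\#.\]
This word is also in $L_n(\cZ)$. Indeed, after $a^{t+n}$ the counter of $\cZ$ is a positive multiple of $n$, so it can jump to $n$ and read $b^nza^n$. It can then jump high enough to read $b^{t+n}\#$ and a possible tick. By Corollary \ref{cor:approx}, the languages are not separable. As $\PS$ is closed under complement, the theorem follows.
\end{proof}

\section{Extensions to pushdown automata}

We now let $\cB$ be a VPA, and so we approximate only $\cA$.

\subsection{Separating from a strict automaton}

If $\cA$ is strict, a well-matched word returns $\cA_n$ to the residue at which it started. The usual summaries of well-matched words \cite{AM} can then be indexed by a single residue.

\begin{theorem}\label{thm:vpa}
Separability of a strict VCA from a VPA is $\PS$-complete.
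\end{theorem}
\begin{proof}
Hardness follows from Theorem \ref{thm:hard}. For the upper bound, let $T=Q\times\{0,1\}\times P$. The product $\cA_n\times\cB$ is a VPA with states $T\times\Z_n$, in which every letter $a$ adds $\chi(a)$ to the residue. For $r\in\Z_n$, let $X_r=(W_r,U_r,V_r,\varepsilon_r)$, where
\begin{itemize}
\item $W_r$ is the set of $(s,t)\in T^2$ such that some well-matched word leads from $(s,r)$ to $(t,r)$,
\item $U_r$ is the set of $s$ such that $(s,r)$ is reachable with empty stack,
\item $V_r$ is the set of $s$ such that some word with no unmatched return leads from $(s,r)$ to an accepting state,
\item $\varepsilon_r$ is 1 if $L_n(\cA)\cap L(\cB)\ne\emptyset$ and is 0 otherwise.
\end{itemize}
Splitting a run at the last time its stack is empty shows that the intersection is non-empty exactly when $U_r\cap V_r\ne\emptyset$ for some $r$. The $X_r$ satisfy the following equations, and by induction on the length of the witnessing words they are the least solution.
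\begin{enumerate}
\item $W_r$ is the reflexive transitive closure of the set of pairs joined either by an internal transition at $r$, or by a call from $r$, a pair in $W_{r+1}$, and a return popping the symbol pushed by that call.
\item $U_r$ is the image under $W_r$ of the set of states obtained from $U_{r+1}$ by a return on the empty stack, together with the initial state if $r=0$.
\item $V_r$ is the preimage under $W_r$ of the set of states that are accepting at $r$ or have a call from $r$ into $V_{r+1}$.
\item $\varepsilon_r=1$ if and only if $\varepsilon_{r+1}=1$ or $U_r\cap V_r\ne\emptyset$.
\end{enumerate}

Viewing $X_r$ as an element of $\{0,1\}^h$ with $h=|T|^2+2|T|+1$, these equations take the form $X_r=\Phi_r(X_{r+1})$. The map $\Phi_r$ is monotone, can be evaluated in polynomial time, and depends only on the types of $r$ and $r+1$. In particular, it is the same map $\Phi$ for $m\le r\le n-3$. Going once around $\Z_n$, we see that $X_0$ is the least fixed point of
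\[\Psi_n=\Phi_0\circ\dots\circ\Phi_{m-1}\circ\Phi^{\,n-m-2}\circ\Phi_{-2}\circ\Phi_{-1},\]
in which only the exponent depends on $n$.

The orbit of any $Y\in\{0,1\}^h$ under $\Phi$ enters a cycle within $2^h$ steps, and the length $\pi\le2^h$ of this cycle can be found in polynomial space. For all large $N$ we have $\Phi^{N!-m-2}(Y)=\Phi^j(Y)$, where $j$ is the least integer with $j\ge2^h$ and $j\equiv-m-2\pmod\pi$. So $\Psi_{N!}$ is eventually equal to a single monotone map $\Psi$, which can be evaluated in polynomial space. We find its least fixed point by applying it $h$ times to the zero vector. By Corollary \ref{cor:approx}, the languages are separable if and only if the last bit of this fixed point is 0.
\end{proof}

The work in \cite{Kop} answered a question of Alur, who asked whether one can decide, given visibly pushdown languages $L_2\subset L_1$, if $L_2=L_1\cap R$ for some regular $R$. This is undecidable in general \cite{Kop}, but decidable when $L_1$ is the set of all well-matched words \cite{BLS}. We obtain two further decidable cases.

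\begin{corollary}
Alur's problem is decidable when $L_2$ is given by a strict VCA, and also when $L_1$ and $L_2$ are both given by VCAs.
\end{corollary}
\begin{proof}
We must decide whether $L_2$ and $L_1\setminus L_2$ are separable. VPAs are effectively closed under Boolean operations \cite{AM}. So are VCAs, by the subset and product constructions, since the counter value is determined by the input. Now apply Theorem \ref{thm:vpa} or Theorem \ref{thm:dec}.
\end{proof}

\subsection{Undecidability without strictness}

Add a second return $b'$ to the alphabet of Section \ref{sec:hard}, and let $\cZ'$ be obtained from $\cZ$ by allowing it to read $b'$ exactly when its counter is zero. This letter changes neither $\sigma$ nor the counter, so \eqref{eq:z} also holds for $\cZ'$. As in \cite{Hunt,CL,BFM}, our reduction only needs to distinguish machines that accept from machines that halt and reject.

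\begin{theorem}\label{thm:undec}
It is undecidable, given a VPA $\cB$, whether $L(\cZ')$ and $L(\cB)$ are separable.
\end{theorem}
\begin{proof}
Let $\mathrm{Test}=\{a^ib^iza^jb^j\mid i,j\ge0\}$, and let $\mathrm{Inc}$ be the set of well-matched words in $a^*b^*b'a^*b^*$. A VPA can check a factor of either kind and finish with its stack as it was. A factor in $\mathrm{Inc}$ adds 1 to $\sigma$. A factor in $\mathrm{Test}$ preserves $\sigma$, and by \eqref{eq:z} it can occur in a word of $L_n(\cZ')$ only when $n\mid\sigma$.

For $u,v\in\{1,2,3\}$ and a multiple $y\ge0$ of $v$, a \emph{$(u,v)$-round of size $y$} is a word in
\[a^y\cdot\mathrm{Test}\cdot\bigl(b^v\cdot\mathrm{Inc}^{\,u+v}\bigr)^{y/v}.\]
A VPA checks a round by pushing $y$ tokens, the first of them marked, and later popping them in groups of $v$. Suppose a round occurs in a word of $L_n(\cZ')$, and let $\sigma_0$ and $\sigma_1$ be the values of $\sigma$ before and after it. Then $\sigma_1=\sigma_0+y+uy/v$, and so
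\begin{equation}\label{eq:round}
y\equiv-\sigma_0\qquad\text{and}\qquad\sigma_1\equiv uy/v\pmod n.
\end{equation}
In particular, a $(1,1)$-round negates $\sigma$ modulo $n$.

Let $\cM$ be a deterministic two-counter machine, started with both counters zero, that has an accepting and a rejecting halting state. Since such machines simulate Turing machines \cite{Min}, no algorithm answers yes on all that accept and no on all that reject. Following \cite{Min}, we encode the counter values $i,j$ after $t$ steps by $x_t=2^i3^j$, so $x_0=1$. The current state and $x_t\bmod6$ determine the next state, as well as $u,v\in\{1,2,3\}$ with $v\mid x_t$ and $x_{t+1}=ux_t/v$.

The automaton $\cB$ first reads a word of $\mathrm{Test}\cdot\mathrm{Inc}$, after which $\sigma=x_0$. It stores a state of $\cM$, and simulates each step of $\cM$ by two rounds. The first is a $(1,1)$-round. In the second, it counts the size $y$ modulo 6 while pushing, and uses this residue in place of $x_t\bmod6$ to choose the next state and the parameters $(u,v)$ of the round. It accepts when the stored state is accepting at the end of a step.

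Suppose $\cM$ rejects after $\tau$ steps, and let $n=6^{\tau+1}$. Consider any run of $\cB$ on a word of $L_n(\cZ')$. We show by induction on $t\le\tau$ that after $t$ simulated steps, the stored state is correct and $\sigma\equiv x_t\pmod{6^{\tau-t}}$. This holds for $t=0$. If it holds for some $t<\tau$, then by two applications of \eqref{eq:round}, the second round of the next step has size $y\equiv x_t\pmod{6^{\tau-t}}$. So $\cB$ chooses the correct state and parameters. Since $v\mid6$, we have $uy/v\equiv x_{t+1}\pmod{6^{\tau-t-1}}$, and \eqref{eq:round} completes the induction. Thus the run does not accept, and $L_n(\cZ')$ is a separator.

Suppose $\cM$ accepts, and let $n$ be arbitrary. In the step starting from $x_t$, give the first round any size congruent to $-x_t$ modulo $n$, and give the second round size $x_t$. Then $\cB$ accepts, and every factor from $\mathrm{Test}$ begins with $n\mid\sigma$. It remains to choose the factors from $\mathrm{Test}$ and $\mathrm{Inc}$ so that $\cZ'$ has an $n$-run. We keep its counter at least $n$ after every such factor and after every letter outside them. For a letter $b$ outside them, this only requires a preceding jump upward.
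\begin{itemize}
\item For $\mathrm{Test}$ we use $a^nb^nza^nb^n$. The counter jumps to $n$ after the first block of $a$'s and to $2n$ after the second.
\item For $\mathrm{Inc}$ we use $a^ib^nb'a^nb^{i-1}$, where $i>n$ and $\sigma+i\equiv0\pmod n$. This word is well-matched. The counter jumps to $n$ after $a^i$, so it is zero at $b'$. After $a^n$, it jumps to a multiple of $n$ that is at least $n+i$.
\end{itemize}
Hence $L_n(\cZ')\cap L(\cB)\ne\emptyset$ for every $n$, and the languages are not separable by Corollary \ref{cor:approx}.
\end{proof}

\section{Questions}

Our arguments depend on Lemma \ref{lem:approx}, which concerns finite words. On infinite words, a separator must also account for counters that never return to zero.

\begin{question}
Is it decidable whether the languages of two VCAs with B\"uchi acceptance are separated by an $\omega$-regular language?
\end{question}

The automaton $\cB$ in Theorem \ref{thm:undec} alternates between pushing and popping without bound, while the undecidability result of \cite{BFM} needs only one alternation on each side.

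\begin{question}
Is separability of an arbitrary VCA from a VPA decidable when the VPA alternates between pushing and popping a bounded number of times?
\end{question}

\begin{thebibliography}{CCLP17}

\bibitem[AM04]{AM} R. Alur and P. Madhusudan, \emph{Visibly pushdown languages}, STOC 2004, 202--211.

\bibitem[BLS06]{BLS} V. B\'ar\'any, C. L\"oding, and O. Serre, \emph{Regularity problems for visibly pushdown languages}, STACS 2006, LNCS 3884, 420--431.

\bibitem[BFM26]{BFM} P. Barcel\'o, D. Figueira, and R. Morvan, \emph{Undecidability of colorability for automatic graphs and its consequences for separability problems}, arXiv:2612.50703.

\bibitem[BH67]{BH} M. Blum and C. Hewitt, \emph{Automata on a 2-dimensional tape}, 8th Symposium on Switching and Automata Theory, 1967.

\bibitem[Chr86]{Chr} M. Chrobak, \emph{Finite automata and unary languages}, Theoret. Comput. Sci. 47 (1986).

\bibitem[CCLP17]{CCLP} L. Clemente, W. Czerwi\'nski, S. Lasota, and C. Paperman, \emph{Regular separability of Parikh automata}, ICALP 2017; arXiv:1612.06233.

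\bibitem[CL19]{CL} W. Czerwi\'nski and S. Lasota, \emph{Regular separability of one counter automata}, Log. Methods Comput. Sci. 15 (2019), no. 2, 20:1--20:27.

\bibitem[GL10]{GL} S. G\"oller and M. Lohrey, \emph{Branching-time model checking of one-counter processes}, STACS 2010; full version arXiv:0909.1102.

\bibitem[Hun82]{Hunt} H. B. Hunt III, \emph{On the decidability of grammar problems}, J. ACM 29 (1982).

\bibitem[KM24]{KM} E. Keskin and R. Meyer, \emph{On the separability problem of VASS reachability languages}, LICS 2024; arXiv:2401.16095.

\bibitem[Kop16]{Kop} E. Kopczy\'nski, \emph{Invisible pushdown languages}, LICS 2016; arXiv:1511.00289.

\bibitem[Min67]{Min} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem[She59]{She} J. C. Shepherdson, \emph{The reduction of two-way automata to one-way automata}, IBM J. Res. Develop. 3 (1959).

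\bibitem[SW76]{SW} T. G. Szymanski and J. H. Williams, \emph{Noncanonical extensions of bottom-up parsing techniques}, SIAM J. Comput. 5 (1976).

\bibitem[Tho97]{Tho} W. Thomas, \emph{Languages, automata, and logic}, Handbook of Formal Languages, vol. 3, Springer, 1997.

\bibitem[VP75]{VP} L. G. Valiant and M. S. Paterson, \emph{Deterministic one-counter automata}, J. Comput. System Sci. 10 (1975).

\end{thebibliography}

\end{document}
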